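\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}

\title[Linear intervals and derived equivalences]{On linear intervals in framing lattices and derived equivalences of alt $\nu$-Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

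\begin{abstract}
Ceballos and Chenevi\`ere proved that the alt $\nu$-Tamari lattices of a fixed path $\nu$ have equally many linear intervals of each length. We extend this to the framing lattices of an arbitrary flow graph, as conjectured by von Bell and Ceballos, with a bijective proof and an explicit formula. We also show that the alt $\nu$-Tamari lattices of a fixed path, and more generally its cross-Tamari lattices, are derived equivalent. This includes Chapoton's conjecture on the Tamari and Dyck lattices.
\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice and the Dyck lattice are two partial orders on the same Catalan set. They are far from isomorphic, yet they have several invariants in common. One of these concerns \emph{linear intervals}, that is, totally ordered intervals. The \emph{length} of a linear interval is its number of covering relations. Chenevi\`ere~\cite{Che} showed that the two lattices have equally many linear intervals of each length. Ceballos and Chenevi\`ere then attached to every lattice path $\nu$ a family of alt $\nu$-Tamari lattices $\Tam_\nu(\delta)$, and proved that their number of linear intervals of length $\ell$ does not depend on $\delta$ \cite[Theorem~6.1]{CC}. Further invariants of this family were found in~\cite{Row,Mul}. La~\cite{La} has described other families with equal numbers of linear intervals, obtained by refining certain distributive lattices.

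A much larger class of lattices was introduced by von Bell and Ceballos~\cite{BC}. Their \emph{framing lattice} $\LL(G,F)$ depends on a flow graph $G$ and on a framing $F$, which orders the edges at each vertex. Examples include the weak order on permutations, the type $A$ Cambrian lattices, and the permutree, grid-Tamari and cross-Tamari lattices. The alt $\nu$-Tamari lattices come from some of the framings of one graph $G_\nu$, whose inner vertices form a path. Von Bell and Ceballos conjectured that the theorem of~\cite{CC} holds for all framings of all flow graphs.

In this paper, we prove this conjecture (Theorem~\ref{thm:main}). For $\ell\ge2$, we show bijectively that $\LL(G,F)$ has
\[
\sum_{v}\bigl(|\Out(v)|-1\bigr)K_G(d-\ell\one_v)+\sum_{v}\bigl(|\In(v)|-1\bigr)K_{G^*}(d^*-\ell\one_v)
\]
linear intervals of length $\ell$. Here $v$ runs over the inner vertices, $G^*$ is the reversed graph, $K$ is a Kostant partition function, and $d,d^*$ are the vectors of indegrees and outdegrees decreased by one. For instance, when $G=G_\nu$ and $\nu=ENEENN$, the formula gives $8+8$ intervals of length $2$ and $2+1$ of length $3$, in agreement with~\cite{CC}.

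For the graphs $G_\nu$, the same tools give an invariance of a different kind: all framing lattices of $G_\nu$ have derived equivalent incidence algebras (Theorem~\ref{thm:derived}). For the Tamari and Dyck lattices, this was conjectured by Chapoton~\cite{Cha12}. In~\cite{Cha23} he announced a plan to prove it with Ladkani by passing through the alt Tamari lattices; to our knowledge that work has not appeared. The closest earlier results are the derived equivalences between Cambrian lattices obtained with Ladkani's flip-flops~\cite{Lad07,Gog}. Unlike the count of linear intervals, derived equivalence does not extend to all flow graphs (Remark~\ref{rem:limits}).

\section{The framing lattice}\label{sec:framing}

\subsection{On cliques}

A \emph{flow graph} $G$ is a finite acyclic directed graph, with multiple edges allowed, having a unique source $s$ and a unique sink $t\ne s$. The other vertices are \emph{inner}. A \emph{route} is a path from $s$ to $t$. A \emph{framing} $F$ consists of total orders on the sets $\In(v)$ and $\Out(v)$ of incoming and outgoing edges at each inner vertex $v$.

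A \emph{prefix} at $v$ is a path from $s$ to $v$, and a \emph{suffix} at $v$ is a path from $v$ to $t$. We order both lexicographically, reading the edges away from $v$. In particular, the prefixes that end with a given path form an interval. We picture a route $PQ$ through $v$ as the point with abscissa $P$ and ordinate $Q$, and we compare points in the product order.

A route $R$ \emph{overtakes} a route $S$ \emph{at $v$} if both pass through $v$ and $R$ is strictly northwest of $S$. Equivalently, their maximal common subpath $M$ containing $v$ avoids $s$ and $t$, and $R$ enters $M$ by a smaller edge than $S$ and leaves it by a larger one. We then also say that $R$ overtakes $S$ \emph{along $M$}. Two routes are \emph{coherent} if neither overtakes the other at any vertex. A \emph{clique} is a set of pairwise coherent routes.

\begin{theorem}[\cite{DKK}]
The convex hull of the indicator vectors of the routes has dimension $|E(G)|-|V(G)|+1$. The maximal cliques are the maximal simplices of a triangulation of this polytope.
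\end{theorem}

We use three consequences freely. A clique is maximal if and only if it has $|E(G)|-|V(G)|+2$ routes. A clique with one route fewer lies in at most two maximal cliques. A maximal clique uses every edge of $G$.

\begin{definition}[\cite{BC}]
Let $C$ and $C'=(C\setminus\{R\})\cup\{R'\}$ be distinct maximal cliques, so that $R$ and $R'$ are not coherent. If $R'$ overtakes $R$, we write $C\to C'$ and call this a \emph{rotation}. The \emph{framing lattice} $\LL(G,F)$ is the set of maximal cliques, ordered by the reflexive transitive closure of rotations.
\end{definition}

The direction of rotations is a convention, since reversing all orders of $F$ reverses it.

\subsection{On staircases}

The facts in this subsection are essentially known~\cite{BC,MMS}. We prove them in the form that we need.

A \emph{staircase} in a product of two finite chains is a maximal chain. We read it as a lattice path with east steps $E$ and north steps $N$. Let $X$ be a set of routes and $v$ an inner vertex. We write $X_v$ for the set of routes of $X$ through $v$, and $\Pre_v(X)$ and $\Suf_v(X)$ for the sets of their prefixes and suffixes at $v$. The \emph{block} of $X$ at $v$ is the set of routes
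\[
X\cup\bigl(\Pre_v(X)\times\Suf_v(X)\bigr).
\]

\begin{lemma}\label{lem:splice}
Suppose that a route in the block of $X$ at $v$ overtakes a route in the block of $Y$ at $v$ along a path $M$ avoiding $v$. Then a route of $X$ overtakes a route of $Y$ along $M$.
\end{lemma}

\begin{proof}
On a route through $v$, the path $M$ and its two adjacent edges lie entirely in the prefix or entirely in the suffix. So we may replace each of the two routes by a route of $X$, respectively $Y$, that contains $M$ with the same adjacent edges.
\end{proof}

\begin{lemma}\label{lem:stair}
If $C$ is a maximal clique, then $C_v$ is a staircase in $\Pre_v(C)\times\Suf_v(C)$. Replacing it by any other staircase in this rectangle gives a maximal clique.
\end{lemma}

\begin{proof}
The set $C_v$ is a chain. By Lemma~\ref{lem:splice}, the union of $C\setminus C_v$ with any chain of the rectangle is a clique. Hence $C_v$ is a maximal chain. The second claim follows because all staircases have the same size.
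\end{proof}

In particular, changing a factor $EN$ of $C_v$ into $NE$ is a rotation. For the converse, note that if $P<P'$ and $Q<Q'$, then
\begin{equation}\label{eq:between}
\text{a point comparable with both $P'Q$ and $PQ'$ is $\le PQ$ or $\ge P'Q'$.}
\end{equation}

\begin{lemma}\label{lem:rot}
Let $C\to C'$ replace $R$ by $R'$, and suppose that $R'=PQ'$ overtakes $R=P'Q$ at $v$. Then $A=PQ$, $R$ and $B=P'Q'$ are consecutive points of $C_v$.
\end{lemma}

\begin{proof}
By~\eqref{eq:between} and Lemma~\ref{lem:splice}, the routes $A$ and $B$ are coherent with every route of $C\cap C'$. They belong to $C\cap C'$, since otherwise this clique would lie in a third maximal clique. By~\eqref{eq:between} again, $R$ is the only point of $C_v$ strictly between them.
\end{proof}

Let $\vec C_v$ be the image of $C_v$ when each suffix is replaced by its first edge. It is a staircase in $\Pre_v(C)\times\Out(v)$. Fix a topological order on the vertices. The set $\Pre_w(C)$ is determined by the $\vec C_v$ with $v$ before $w$, and $C$ is determined by all the $\vec C_v$.

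\begin{theorem}[\cite{BC}]\label{thm:order}
We have $C\le D$ in $\LL(G,F)$ if and only if no route of $C$ overtakes a route of $D$.
\end{theorem}

\begin{proof}
Write $C\trianglelefteq D$ for the second condition. Let $C\to C'$ be as in Lemma~\ref{lem:rot}, with $C'\trianglelefteq D$. Suppose that $R$ overtakes some $S\in D$. Since $R$ lies in the block of $C'$ at $v$, it does so at $v$ by Lemma~\ref{lem:splice}. Then $R'$ overtakes $S$ too, a contradiction. So $C\trianglelefteq D$. By induction, $C\le D$ implies $C\trianglelefteq D$. In particular $\le$ is antisymmetric, because $C\trianglelefteq D\trianglelefteq C$ makes $C\cup D$ a clique.

Conversely, let $C\trianglelefteq D$ with $C\neq D$. It suffices to find a rotation $C\to C'$ with $C'\trianglelefteq D$. Let $w$ be the first vertex with $\vec C_w\ne\vec D_w$. These are distinct staircases in the same rectangle, so their union is not a chain. As $C\trianglelefteq D$, there are $P'Q\in C_w$ and $S=PT\in D_w$ such that $P<P'$ and the first edge of $Q$ is smaller than the first edge $e$ of $T$. Let $Q'$ be the least element of $\Suf_w(C)$ that begins with $e$.

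We claim that $Q'\le T$. Otherwise $Q'$ and $T$ follow a common path $W$ from $w$ to a vertex $z$, where $Q'$ takes an edge $e'$ larger than the edge of $T$. Let $P_1Q_1$ be the first point of $C_z$ whose suffix begins with $e'$. It is reached by a north step, so the minimality of $Q'$ shows that $P_1$ does not end with $W$. But a route of $C$ with suffix $Q'$ is a later point of $C_z$ whose prefix ends with $W$. Hence $P_1$ is smaller than all prefixes ending with $W$. Then $P_1Q_1$ overtakes $S$ at $z$, a contradiction.

Now $PQ'$ lies in the rectangle of $C_w$ and is strictly northwest of $P'Q\in C_w$. So $C_w$ has a factor $EN$ whose rotation adds a route weakly southeast of $PQ'$, hence of $S$. This route overtakes no route of $D$ at $w$, since $S$ does not. By Lemma~\ref{lem:splice}, it overtakes none elsewhere.
\end{proof}

\begin{corollary}\label{cor:common}
If $C\le X\le D$, then $C\cap D\subseteq X$. The rotations are exactly the covering relations.
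\end{corollary}

\begin{proof}
By Theorem~\ref{thm:order}, a route of $C\cap D$ is coherent with every route of $X$. If $C\to D$, this forces $X\in\{C,D\}$.
\end{proof}

\section{The cross-Tamari lattice}\label{sec:cross}

Let $\nu$ be a lattice path with $r\ge1$ steps. The graph $G_\nu$, a version of the $\nu$-caracol graph of~\cite{BGMY}, consists of a \emph{spine} $s\to u_1\to\dots\to u_r\to t$ and of one \emph{leg} at each $u_i$. The leg is an edge $s\to u_i$ if the $i$-th step of $\nu$ is $E$, and an edge $u_i\to t$ if it is $N$. A framing of $G_\nu$ amounts to a sign vector $\varepsilon\in\{+,-\}^r$, where $\varepsilon_i=+$ means that the leg at $u_i$ is larger than the spine edge it is compared with.

Call the edges leaving $s$ \emph{columns} and the edges entering $t$ \emph{rows}. A route is determined by its column and its row. The orders on prefixes combine into a total order on the columns: going along the spine, each new leg becomes the largest or the smallest column according to its sign. The rows are ordered in the same way, going backwards along the spine. A route overtakes another one exactly when it is strictly northwest of it in this grid and the other two corners of their rectangle are routes too. The lattices $\LL(G_\nu,\varepsilon)$ are the \emph{cross-Tamari lattices} of~\cite{BC}. Changing $\varepsilon$ permutes the rows and the columns.

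Write $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_n}$, and let $0\le\delta_i\le\nu_i$ for $1\le i\le n$. We recall the tree model of $\Tam_\nu(\delta)$ from \cite[Section~4.2]{CC}. The set $L_{\delta,\nu}$ has $\nu_0+1$ consecutive lattice points at height $0$. Its row at height $i$ extends the previous row by $\delta_i$ points on the right and $\nu_i-\delta_i$ points on the left. Two points are incompatible if one is strictly southwest of the other and their rectangle lies in the shape. Then $\Tam_\nu(\delta)$ is isomorphic to the poset of maximal compatible sets, where a covering relation replaces the southwest corner of a rectangle by its northeast corner.

\begin{proposition}\label{prop:alt}
Every alt $\nu$-Tamari lattice is isomorphic to $\LL(G_\nu,\varepsilon)$ for some $\varepsilon$.
\end{proposition}

\begin{proof}
For each $i\ge1$, give the sign $+$ to $\nu_i-\delta_i$ of the steps in the factor $E^{\nu_i}$. Give the sign $-$ to all other steps of $\nu$. After a left-right reflection, the grid of routes is $L_{\delta,\nu}$, coherence is compatibility, and rotations are the covering relations above.
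\end{proof}

\section{Left and right intervals in the framing lattice}

We return to an arbitrary framed graph $(G,F)$. The following definition applies the one given in~\cite{CC} for the $\nu$-Dyck lattice to the staircases of a clique.

\begin{definition}
Let $\ell\ge1$. An interval $[C,D]$ is a \emph{left interval of length $\ell$} if $D$ is obtained from $C$ by changing a factor $E^\ell N$ of some $C_v$ into $NE^\ell$. It is a \emph{right interval of length $\ell$} if $D$ is obtained by changing a factor $EN^\ell$ of some $C_v$ into $N^\ell E$.
\end{definition}

Reversing all edges of $G$ and all orders of $F$ gives a framed graph $(G^*,F^*)$ with the same overtaking relation, hence the same lattice. Its staircases are read backwards, with $E$ and $N$ exchanged. This \emph{symmetry} exchanges left and right intervals.

\begin{proposition}\label{prop:linear}
Left and right intervals of length $\ell$ are linear of length $\ell$.
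\end{proposition}

\begin{proof}
By symmetry, consider a right interval. The consecutive points $PQ_0,P'Q_0,\dots,P'Q_\ell$ of $C_v$ are replaced in $D$ by $PQ_0,\dots,PQ_\ell,P'Q_\ell$. Let $C\to C'\le D$ be a rotation replacing $R$ by $R'$, where $R'$ overtakes $R$ along $M$. By Corollary~\ref{cor:common}, we have $R=P'Q_i$ with $i<\ell$.

Suppose that $i\ge1$. If $M$ starts weakly before $v$ on $R$, then the route $A$ of Lemma~\ref{lem:rot} is a second point of $C_v$ with suffix $Q_i$, and there is no such point. So $M$ and its adjacent edges on $R$ lie in $Q_i$. Then $R'$ overtakes $PQ_i\in D$, contradicting Theorem~\ref{thm:order}.

Thus $i=0$, and $[C,D]$ has a unique atom $C'$. The interval $[C',D]$ is trivial or is a right interval of length $\ell-1$. We conclude by induction.
\end{proof}

\subsection{Consecutive rotations}

If an east step of some $C_v$ goes from $R$ to $S$, we call $R$ a \emph{west neighbor} of $S$ in $C$, and $S$ an \emph{east neighbor} of $R$. North steps define \emph{south} and \emph{north neighbors} in the same way.

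\begin{lemma}\label{lem:neighbor}
A route of a maximal clique has at most one neighbor of each of the four kinds.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be west neighbors of $R$ at $u$ and $u'$, with $u$ weakly before $u'$ on $R$. At $u'$, the route $A$ has the same suffix as $R$ and a smaller prefix. So $A\le A'<R$ in $C_{u'}$. The prefixes of $A$ and $R$ at $u'$ both end with the part of $R$ from $u$ to $u'$, hence so does the prefix of $A'$. Therefore $A\le A'<R$ also holds in $C_u$, and $A=A'$. For east neighbors, reverse the inequalities. The other two cases follow by symmetry.
\end{proof}

Consider a sequence $C_0\to C_1\to\dots\to C_\ell$. Let $A_i,R_i,B_i,R_i'$ be the routes of Lemma~\ref{lem:rot} for the $i$-th rotation, where $R_i'$ overtakes $R_i$ along $M_i$. Say that two routes \emph{split} at the end of their longest common initial subpath, and \emph{merge} at the start of their longest common final subpath. Then:
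\begin{equation}\label{eq:ends}
\begin{aligned}
&\text{the pairs $(A_i,R_i)$ and $(R_i',B_i)$ both merge at the first vertex of $M_i$;}\\
&\text{the pairs $(R_i,B_i)$ and $(A_i,R_i')$ both split at the last vertex of $M_i$.}
\end{aligned}
\end{equation}
In $C_i$, the routes $A_i$ and $B_i$ are the south and east neighbors of $R_i'$, while $A_{i+1}$ and $B_{i+1}$ are the west and north neighbors of $R_{i+1}$. Lemma~\ref{lem:neighbor} gives
\[
R_{i+1}=A_i\iff B_{i+1}=R_i',\qquad\qquad R_{i+1}=B_i\iff A_{i+1}=R_i'.
\]
We say that rotations $i$ and $i+1$ form a \emph{left pair} in the first case and a \emph{right pair} in the second. The two cases exclude each other, since $A_i\ne B_i$.

The next lemma produces a second maximal chain in all the cases that we need to rule out.

\begin{lemma}\label{lem:nonlinear}
Let $C_0\to C_1\le D$, where the rotation removes $R_1$. Let $R\in C_0\setminus\{R_1\}$ satisfy $C_0\setminus\{R,R_1\}\subseteq D$. Suppose that at some vertex $v$ there are $P<P'$ and $Q<Q'$ with
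\[
R=P'Q,\qquad PQ,\ P'Q'\in C_0,\qquad PQ'\in D.
\]
Then $[C_0,D]$ is not linear.
\end{lemma}

\begin{proof}
By~\eqref{eq:between}, the only points of $(C_0)_v$ strictly between $PQ$ and $P'Q'$ are $R$ and possibly $R_1$. This part of the staircase is thus $EN$, $EEN$ or $ENN$, and it turns at $R$. Changing it into $NE$, $NEE$ or $NNE$ gives a maximal clique $X$. By Proposition~\ref{prop:linear}, the interval $[C_0,X]$ is linear. Its atom $X_1$ does not contain $R$, so $X_1\ne C_1$. It follows that $C_1\not\le X$, and so $D\not\le X$.

Both $X$ and $D$ contain $(C_0\setminus\{R,R_1\})\cup\{PQ'\}$. They differ in at most one route and are therefore comparable. Hence $X\le D$, and $[C_0,D]$ has the two atoms $C_1$ and $X_1$.
\end{proof}

\begin{proposition}\label{prop:class}
Every linear interval of length $\ell\ge1$ is a left or a right interval. It is both if and only if $\ell=1$.
\end{proposition}

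\begin{proof}
Let $C_0\to\dots\to C_\ell$ be the interval. The case $\ell=1$ is Lemma~\ref{lem:rot}, so let $\ell\ge2$. All subintervals are linear.

First, any two consecutive rotations form a left or a right pair. Suppose that rotations $1$ and $2$, say, do not. Then $A_2$ and $B_2$ differ from $R_1'$. So does $R_2$, as otherwise $C_2=C_0$. These three routes therefore lie in $C_0\setminus\{R_1\}$. Lemma~\ref{lem:nonlinear}, with $R=R_2$ and $D=C_2$, gives a contradiction.

Second, all the pairs are of the same kind. Otherwise, by symmetry and after renumbering, we may assume that rotations $1,2$ form a right pair and rotations $2,3$ a left pair:
\[
R_2=B_1,\qquad R_1'=A_2=R_3,\qquad B_3=R_2'.
\]
By~\eqref{eq:ends}, the paths $M_2$ and $M_3$ end at the same vertex. At this vertex we can write
\[
R_2=P'Q,\quad B_2=P'Q',\quad R_1'=P''Q,\quad R_2'=P''Q',\quad A_3=PQ,\quad R_3'=PQ',
\]
with $P<P''<P'$ and $Q<Q'$. The routes $A_3,B_2\in C_2$ differ from $R_1'$ and $R_2'$, so they lie in $C_0$. Also $R_2=B_1\in C_0\setminus\{R_1\}$, and $C_0\setminus\{R_1,R_2\}\subseteq C_3$ because $R_3=R_1'$. Lemma~\ref{lem:nonlinear}, with $R=R_2$ and $D=C_3$, again gives a contradiction.

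By symmetry, assume that all pairs are left pairs, so that $(R_{i+1},B_{i+1})=(A_i,R_i')$. By~\eqref{eq:ends}, all the $M_i$ end at the same vertex $w$. By Lemma~\ref{lem:rot}, each rotation changes a factor $EN$ of the staircase at $w$ into $NE$, and the north step always joins the same two suffixes. So one north step moves past $\ell$ east steps, and the interval is a left interval. It is not a right interval, since the rotations of a right interval form right pairs.
\end{proof}

\subsection{Corners and left intervals}

A \emph{corner} at an inner vertex $v$ is a pair $c=(e,e')$ of consecutive edges $e<e'$ of $\Out(v)$; compare~\cite{BCh}. Each staircase $C_v$ has exactly one north step from a suffix beginning with $e$ to a suffix beginning with $e'$. We call it the \emph{$c$-step}.

Given a left interval $[C,D]$, the routes $R_1$ and $B_1$ split at a well-defined vertex $w$. By the last paragraph of the previous proof, the whole interval is obtained by moving the north step from $R_1$ to $B_1$ in $C_w$. This step joins suffixes with different first edges, so it is the $c$-step of a unique corner $c$. We call $c$ the \emph{corner of the interval}. We obtain the following.

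\begin{corollary}\label{cor:corner}
Let $c$ be a corner at $v$. The map $[C,D]\mapsto C$ is a bijection from the left intervals of length $\ell$ with corner $c$ to the maximal cliques $C$ such that the $c$-step of $C_v$ is immediately preceded by at least $\ell$ east steps.
\end{corollary}

\section{Bijections between linear intervals}

Let $a$ be an integer vector indexed by the inner vertices. An \emph{$a$-flow} on $G$ is a function $\varphi\colon E(G)\to\mathbb Z_{\ge0}$ that vanishes on the edges leaving $s$ and satisfies
\[
\sum_{e\in\Out(u)}\varphi(e)-\sum_{e\in\In(u)}\varphi(e)=a_u\qquad\text{for every inner vertex $u$.}
\]
The number $K_G(a)$ of $a$-flows is a value of the Kostant partition function of $G$. Put $d_u=|\In(u)|-1$, let $\one_v$ be the indicator vector of $v$, and define
\[
\lambda_\ell(G)=\sum_{v\text{ inner}}\bigl(|\Out(v)|-1\bigr)\,K_G(d-\ell\one_v).
\]
We can now state our main result.

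\begin{theorem}\label{thm:main}
For a fixed flow graph $G$, the number of linear intervals of length $\ell$ in $\LL(G,F)$ does not depend on the framing $F$. It is equal to $K_G(d)$ for $\ell=0$, to $\lambda_1(G)=\lambda_1(G^*)$ for $\ell=1$, and to
\[
\lambda_\ell(G)+\lambda_\ell(G^*)\qquad\text{for $\ell\ge2$.}
\]
\end{theorem}

\begin{remark}\label{rem:oruga}
By Proposition~\ref{prop:alt}, the case $G=G_\nu$ contains \cite[Theorem~6.1]{CC}. For a different example, let $G$ be the oruga graph, a path of length $n$ with every edge doubled. One of its framing lattices is the weak order on $\mathfrak S_n$. Number the inner vertices $1,\dots,n-1$. Then $K_G(d-\ell\one_v)$ equals $v!\,(n-\ell)!/(v-\ell)!$ if $v\ge\ell$, and $0$ otherwise. Hence every framing lattice of $G$ has $2\,n!\,(n-\ell)/(\ell+1)$ linear intervals of length $\ell$, for $2\le\ell<n$.
\end{remark}

\subsection{Flows and maximal cliques}

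For a maximal clique $C$, let $\varphi_C(e)+1$ be the number of distinct initial subpaths of routes of $C$ that end with the edge $e$. This vector plays the role of the row vector of~\cite{CC}. The following bijection is due to M\'esz\'aros, Morales and Striker, building on work of Postnikov and Stanley.

\begin{lemma}[\cite{MMS}]\label{lem:flow}
The map $C\mapsto\varphi_C$ is a bijection from maximal cliques to $d$-flows.
\end{lemma}

\begin{proof}
The staircase $\vec C_u$ has $\varphi_C(e)$ east steps at height $e\in\Out(u)$. Moreover $|\Pre_u(C)|=\sum_{e\in\In(u)}(\varphi_C(e)+1)$. So $\varphi_C$ is a $d$-flow.

Conversely, let $\varphi$ be a $d$-flow. Start with the edges leaving $s$, and visit the inner vertices in topological order. At $u$, let $\mathcal P$ be the set of prefixes at $u$ built so far. By the flow condition, there is a unique staircase in $\mathcal P\times\Out(u)$ with $\varphi(e)$ east steps at height $e$. Build the path $Pe$ for each of its points $(P,e)$. This process ends with
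\[
\sum_{e\in\In(t)}(\varphi(e)+1)=\sum_u d_u+|\In(t)|=|E(G)|-|V(G)|+2
\]
routes. None overtakes another along a path ending at $u$, because the staircase chosen at $u$ is a chain. So they form a maximal clique. The two constructions are inverse to each other.
\end{proof}

\subsection{Flows and left intervals}

\begin{proposition}\label{prop:count}
Let $c$ be a corner at $v$. The left intervals of length $\ell$ with corner $c$ are in bijection with the $(d-\ell\one_v)$-flows on $G$.
\end{proposition}

\begin{proof}
Let $G'$ be obtained from $G$ by adding an edge $y\colon v\to t$, placed in $\Out(v)$ between the two edges of $c$. The vector $d$ is unchanged, and the maximal cliques of $G'$ have one more route than those of $G$.

Let $C$ be as in Corollary~\ref{cor:corner}. Then $C_v$ has consecutive points $P_0Q,\dots,P_\ell Q,P_\ell Q'$, where the last step is the $c$-step. Replace them by
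\[
P_0Q,\ P_0y,\ \dots,\ P_\ell y,\ P_\ell Q'.
\]
We get a staircase in $\Pre_v(C)\times(\Suf_v(C)\cup\{y\})$. As in Lemma~\ref{lem:splice}, no overtaking is created along a path avoiding $v$, because on a route $P_iy$ such a path and its adjacent edges lie in $P_i$. The result is thus a maximal clique of $G'$ with exactly $\ell+1$ routes through $y$.

Conversely, such a maximal clique of $G'$ uses both edges of $c$, so its staircase at $v$ has a factor of the displayed form. Undoing the replacement gives a clique of $G$ by Lemma~\ref{lem:splice}, and this clique is maximal by its size.

By Lemma~\ref{lem:flow}, these maximal cliques of $G'$ correspond to the $d$-flows on $G'$ with $\varphi(y)=\ell$. Deleting $y$ identifies those with the $(d-\ell\one_v)$-flows on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\ell=0$ is Lemma~\ref{lem:flow}. Let $\ell\ge1$. There are $|\Out(v)|-1$ corners at $v$, so Proposition~\ref{prop:count} gives $\lambda_\ell(G)$ left intervals of length $\ell$. By symmetry there are $\lambda_\ell(G^*)$ right intervals of length $\ell$. We conclude with Propositions~\ref{prop:linear} and~\ref{prop:class}.
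\end{proof}

The proof gives an explicit bijection between the linear intervals for any two framings. A left interval is encoded by its length, the vertex of its corner, the position of that corner in the order at the vertex, and a flow. The set of such data does not involve $F$. Right intervals are encoded in the same way on $G^*$.

\section{Derived equivalences between cross-Tamari lattices}

Fix a field $\kk$. A \emph{module} over a finite poset $L$ is a functor from $L$ to finite dimensional $\kk$-vector spaces, or equivalently a module over the incidence algebra. Let $D^b(L)$ be the bounded derived category of these modules. Two posets are \emph{derived equivalent} if their derived categories are equivalent as triangulated categories.

\begin{theorem}\label{thm:derived}
For a fixed path $\nu$, all cross-Tamari lattices $\LL(G_\nu,\varepsilon)$ are derived equivalent. In particular, all alt $\nu$-Tamari lattices are derived equivalent, and the Tamari lattice is derived equivalent to the Dyck lattice.
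\end{theorem}

\begin{remark}
In a recent preprint, Pan~\cite{Pan} shows that for coprime $a,b$, the Serre functor $\mathbb S$ of the lattice of $(a,b)$-Dyck paths satisfies $\mathbb S^{a+b+1}\cong[(a-1)(b-1)]$. Theorem~\ref{thm:derived} transfers this fractional Calabi--Yau property to the rational Tamari lattices, including the $m$-Tamari lattices. For the classical Tamari lattice it is a theorem of Rognerud~\cite{Rog}.
\end{remark}

\begin{remark}\label{rem:limits}
Take the oruga graph of Remark~\ref{rem:oruga} with $n=3$. If the two middle edges are ordered in the same way at both ends, the framing lattice is a hexagon. Otherwise it is a square with one element added below and one above. So Theorem~\ref{thm:main} already fails for square intervals, the smallest non-linear ones.

The same example shows that Theorem~\ref{thm:derived} fails for general flow graphs. Moving the greatest element of a poset to the bottom preserves the derived category~\cite{Lad08}. Doing so once for the first lattice and twice for the second gives the Dynkin quivers $E_6$ and $D_6$, which are not derived equivalent.
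\end{remark}

\subsection{Galois connections and tilting modules}

For $p\in L$, let $\kk_{\ge p}$ and $\kk_{\le p}$ be the modules with value $\kk$ and identity maps on the indicated subset, and value $0$ elsewhere. They are the indecomposable projective and injective modules, respectively.

We use the following case of Rickard's theorem~\cite{Ric}. Let $L,L'$ be finite posets, and let $(T_p)_{p\in L'}$ be modules over $L$ that generate $D^b(L)$ as a triangulated category. Suppose that $\Ext^i(T_{p'},T_p)$ vanishes unless $i=0$ and $p\le p'$, in which case it is spanned by a nonzero map $\theta_{pp'}$. Suppose also that $\theta_{pp'}\theta_{p'p''}=\theta_{pp''}$. Then there is an equivalence $D^b(L)\to D^b(L')$ sending each $T_p$ to $\kk_{\ge p}$.

\begin{proposition}\label{prop:tilt}
Let $\mathcal B$ be a finite poset. For $b\in\mathcal B$, let $X_b$ be a finite poset with least element $\hat0$ and greatest element $\hat1$. For $b\le b'$, let $f=f_{bb'}\colon X_b\to X_{b'}$ and $g=g_{bb'}\colon X_{b'}\to X_b$ be maps, equal to the identity if $b=b'$, such that
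\begin{equation}\label{eq:galois}
g(I')\le I\iff I'\le f(I).
\end{equation}
Suppose that the following relations are partial orders on the set of pairs $(b,I)$ with $I\in X_b$:
\begin{align*}
L^-:&\quad (b,I)\le(b',I')\iff b\le b'\text{ and }I\le g(I'),\\
L^+:&\quad (b,I)\le(b',I')\iff b\le b'\text{ and }f(I)\le I'.
\end{align*}
Then $L^-$ and $L^+$ are derived equivalent. So are $L^-\setminus\{(b,\hat0):b\in\mathcal B\}$ and $L^+\setminus\{(b,\hat1):b\in\mathcal B\}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:galois}, we have $g(\hat0)=\hat0$ and $f(\hat1)=\hat1$. Restriction of modules from $L^-$ to the fiber $X_b$ is exact. Its left adjoint $J_b$ is the left Kan extension. For $b\le b'$, the elements of this fiber below $(b',I')$ have the maximum $(b,g(I'))$. Therefore
\[
(J_bV)(b',I')=V(g(I'))\ \text{ if }b\le b',\qquad (J_bV)(b',I')=0\ \text{ otherwise.}
\]
So $J_b$ is exact too, and the adjunction extends to all $\Ext$ groups.

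For $p=(b,I)$, put $T_p=J_b(\kk_{\le I})$. By~\eqref{eq:galois}, the restriction of $T_p$ to $X_{b'}$ is the injective module $\kk_{\le f(I)}$ if $b\le b'$, and is zero otherwise. Let $p'=(b',I')$. Then $\Ext^i(T_{p'},T_p)$ vanishes unless $b\le b'$, in which case
\[
\Ext^i(T_{p'},T_p)=\Ext^i_{X_{b'}}\bigl(\kk_{\le I'},\kk_{\le f(I)}\bigr).
\]
This is zero unless $i=0$ and $f(I)\le I'$, that is, $p\le p'$ in $L^+$. In that case it is spanned by a map $\theta_{pp'}$ which is the identity at $(b',\hat0)$. For $b'\le b''$, both $T_p$ and $T_{p'}$ send the relation $(b',\hat0)\le(b'',\hat0)$ to the identity of $\kk$. So $\theta_{pp'}$ is also the identity at $(b'',\hat0)$. Evaluating there gives $\theta_{pp'}\theta_{p'p''}=\theta_{pp''}$.

The injective modules generate $D^b(X_b)$, so the triangulated subcategory generated by the $T_p$ contains every $J_bV$. If $V$ is the simple module at $I$, then $J_bV$ has one composition factor at $(b,I)$, and all its other composition factors lie over elements $b'>b$. By descending induction on $b$, the subcategory contains all simple modules. It is thus $D^b(L^-)$, and Rickard's theorem gives an equivalence $D^b(L^-)\to D^b(L^+)$.

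The module $T_{(b,\hat1)}$ is the projective $\kk_{\ge(b,\hat0)}$ of $L^-$, and it is sent to the projective $\kk_{\ge(b,\hat1)}$ of $L^+$. Morphisms from $\kk_{\ge p}$ to the shifts of a complex compute its cohomology at $p$. So the equivalence matches the complexes that are acyclic at every $(b,\hat0)$ with those that are acyclic at every $(b,\hat1)$.

The $(b,\hat0)$ form a lower set of $L^-$ because $g(\hat0)=\hat0$. The $(b,\hat1)$ form an upper set of $L^+$ because $f(\hat1)=\hat1$. For an upper or lower set $U$ of a poset, extension by zero is an exact and fully faithful adjoint of restriction. It therefore identifies $D^b(U)$ with the complexes that are acyclic outside $U$. This proves the second claim.
\end{proof}

\subsection{Changing the framing at one vertex}

\begin{proposition}\label{prop:move}
Let $v$ be an inner vertex of a flow graph $G$ with $|\In(v)|\ge2$ and $|\Out(v)|\ge2$, and let $x\colon s\to v$ and $y\colon v\to t$ be edges. Let $F^-$ be a framing in which $x$ is largest in $\In(v)$ and $y$ is smallest in $\Out(v)$. Let $F^+$ be obtained from $F^-$ by making $x$ smallest and $y$ largest. Then $\LL(G,F^-)$ and $\LL(G,F^+)$ are derived equivalent. So are their subposets of maximal cliques that do not contain the route $xy$.
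\end{proposition}

\begin{proof}
Overtaking along a path that avoids $v$ is the same for both framings. By the proof of Lemma~\ref{lem:stair}, the set $\mathcal B$ of blocks at $v$ of maximal cliques is therefore the same for both. For either framing, the maximal cliques with block $b$ correspond to the staircases in the rectangle of $b$. Every such rectangle contains the column $x$ and the row $y$.

Write $b\le b'$ if no route of $b$ overtakes a route of $b'$ along a path avoiding $v$. Let $C$ and $D$ be maximal cliques with blocks $b$ and $b'$. By Theorem~\ref{thm:order} and Lemma~\ref{lem:splice}, we have $C\le D$ if and only if $b\le b'$ and
\begin{equation}\label{eq:atv}
\text{no point of $C_v$ is strictly northwest of a point of $D_v$.}
\end{equation}

Let $Z$ be the set of all routes through $v$ that use neither $x$ nor $y$. Order it by $z\preceq z'$ if $z$ is weakly southeast of $z'$. This order is the same for both framings. We write $\downarrow$ and $\uparrow$ for the lower and upper sets generated in $Z$. Put $Z_b=Z\cap b$, and let $X_b$ be the set of lower sets of $Z_b$, ordered by inclusion.

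\smallskip
\emph{The framing $F^-$.} Here $x$ is the rightmost column and $y$ is the bottom row, so $Z_b$ consists of the northwest corners of the unit boxes of the rectangle. Encode $C$ by $(b,I)$, where $I$ is the set of points of $Z_b$ weakly southeast of a point of $C_v$. Thus $I$ records the boxes below the staircase, and it is generated by $C_v\cap Z$. This is a bijection from staircases to $X_b$, and $I=\varnothing$ exactly when $xy\in C$. Let $(b',I')$ encode $D$.

We claim that a point $z=PQ\in Z$ is strictly northwest of no point of $D_v$ if and only if it is weakly southeast of some point of $D_v$. The latter condition means that $z\in{\downarrow}I'$. It is sufficient because $D_v$ is a chain. Conversely, suppose that $z$ is strictly northwest of no point of $D_v$. The first point of $D_v$ has suffix $y<Q$, so its prefix is at most $P$. The last point has prefix $x>P$. Hence some east step of $D_v$ goes from a prefix at most $P$ to a prefix greater than $P$. Its suffix must be at least $Q$, so $z$ is weakly southeast of its starting point.

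Points in column $x$ or row $y$ are strictly northwest of nothing. By the claim, \eqref{eq:atv} is therefore equivalent to
\[
I\subseteq g(I'),\qquad\text{where }g(I')=Z_b\cap{\downarrow}I'.
\]
In particular, $\le$ is a partial order on $\mathcal B$: it is the order induced by $\LL(G,F^-)$ on the elements $(b,\varnothing)$.

\smallskip
\emph{The framing $F^+$.} Now $x$ is the leftmost column and $y$ is the top row. Encode $C$ by $(b,I)$, where $Z_b\setminus I$ is the set of points of $Z_b$ weakly northwest of a point of $C_v$. This is again a bijection from staircases to $X_b$, and $I=Z_b$ exactly when $xy\in C$. Apply the previous argument after a half-turn, with $C$ and $D$ exchanged. It shows that \eqref{eq:atv} is equivalent to $Z_{b'}\setminus I'\subseteq{\uparrow}(Z_b\setminus I)$, that is, to
\[
f(I)\subseteq I',\qquad\text{where }f(I)=Z_{b'}\setminus{\uparrow}(Z_b\setminus I).
\]

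\smallskip
Both maps are the identity when $b=b'$. The conditions $g(I')\subseteq I$ and $I'\subseteq f(I)$ both say that there are no $z\in Z_b\setminus I$ and $z'\in I'$ with $z\preceq z'$. So \eqref{eq:galois} holds, and Proposition~\ref{prop:tilt} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
Changing $\varepsilon_1$ does not change the lattice up to isomorphism. Indeed, if $\nu$ starts with $E$, this exchanges two parallel edges. If $\nu$ starts with $N$, there is only one prefix at $u_1$, so no overtaking takes place there. It is therefore enough to show that exchanging two opposite signs $\varepsilon_i$ and $\varepsilon_{i+1}$ preserves the derived category, since these two operations connect all sign vectors.

Let $H$ be obtained from $G_\nu$ by contracting the spine edge $u_i\to u_{i+1}$ to a vertex $v$. We frame $H$ by making each leg larger or smaller than the spine according to its sign. The maximal cliques of $H$ and $G_\nu$ have the same size. The description of overtaking by rows and columns in Section~\ref{sec:cross} applies to $H$ as well. There are three cases, according to the steps $i$ and $i+1$ of $\nu$.

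If the steps are $EE$ or $NN$, then $H$ and $G_\nu$ have the same routes and the same overtaking relation. The two framings of $H$ differ by exchanging two parallel legs, so the lattices are isomorphic.

If the steps are $EN$, then $H$ and $G_\nu$ again have the same routes and the same overtaking relation. Let $x\colon s\to v$ and $y\colon v\to t$ be the two legs. The two framings of $H$ are the framings $F^-$ and $F^+$ of Proposition~\ref{prop:move}, and its first claim applies.

If the steps are $NE$, define $x,y,F^-,F^+$ in the same way. Now $H$ has exactly one route more than $G_\nu$, namely $xy$. Among the other routes, the overtaking relation could only change for pairs $Py$ and $xQ$. These are coherent in $G_\nu$, where they share no inner vertex. They are also coherent in $H$, since $P<x$ and $y<Q$ for $F^-$, while $P>x$ and $y>Q$ for $F^+$. By Theorem~\ref{thm:order}, the two lattices of $G_\nu$ are thus the subposets of $\LL(H,F^-)$ and $\LL(H,F^+)$ formed by the maximal cliques without $xy$. The second claim of Proposition~\ref{prop:move} applies.

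The statement on alt $\nu$-Tamari lattices follows from Proposition~\ref{prop:alt}. The Tamari and Dyck lattices are two of these lattices for $\nu=(NE)^n$.
\end{proof}

\end{document}
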